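\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\ord}{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Beker's theorem on the most probable order\\ of a random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beker proved that the most probable order of a uniform random permutation of $[n]$ has probability $(1+o(1))/n$, and that for large $n$ this order is the least $m \in \N$ divisible by every positive integer up to $n-m$. We give a short proof of both statements. Its main step is a single moment estimate, which replaces the analysis of the joint distribution of the order and the number of cycles. The only results quoted in the proof are Cauchy's formula and the divisor bound.
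\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\pi_n$ for a uniformly random element of the symmetric group $S_n$, and $\ord(\pi_n)$ for its order. The largest possible size of the order was determined by Landau \cite{landau}, and its typical size by Erdős and Turán \cite{et3}, who proved a central limit theorem for $\log\ord(\pi_n)$. We are concerned with the point probabilities and their maximum,
\[p_n(m) := \P(\ord(\pi_n) = m), \qquad M(n) := \max_{m\in\N}p_n(m).\]
The problem of finding $M(n)$, and the values of $m$ that attain it, goes back to Erdős and Turán \cite{et4}. It was posed again by Acan, Burnette, Eberhard, Schmutz and Thomas \cite[\S6]{abest}, who showed that $M(n) \leq n^{-1+o(1)}$.

The $n$-cycles alone give $M(n) \geq 1/n$. Further candidates for the maximum come from a construction of Eberhard (see \cite[\S2]{abest}). Put
\[K_n := \{0 \leq k < n : \lcm(1,\ldots,k) \text{ divides } n-k\},\]
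where the empty least common multiple is $1$. If $k \in K_n$, then every element of $S_n$ with a cycle of length $n-k$ has order $n-k$. Beker \cite{beker} settled the problem for large $n$ by proving the following two theorems.

\begin{theorem}\label{thm:asymp}
As $n \to \infty$, we have $M(n) \sim 1/n$. Furthermore, for all sufficiently large $n$, the inequality $p_n(m) \geq 1/n$ implies that $n-m \in K_n$.
\end{theorem}

\begin{theorem}\label{thm:mode}
If $n$ is sufficiently large, then $p_n$ attains its maximum at $n-\max K_n$ and nowhere else.
\end{theorem}

The proof of Theorem \ref{thm:asymp} in \cite{beker} first excludes orders $m \geq n^{1+\varepsilon}$. It does so by splitting the number of cycles into three ranges, which are handled by a tail bound and two local limit laws, together with maximal-order estimates for the sum of divisors and the number of prime factors. The remaining orders are treated using a recursion for $p_n(m)$ and an exact formula of Erdős and Turán. Theorem \ref{thm:mode} is then obtained by adapting an argument of Warlimont \cite{warlimont}. The later paper \cite{beker-renyi}, which places these results in a wider setting, follows the same plan (see \cite[\S3]{beker-renyi}).

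Our purpose is to give a simpler proof, in which the number of cycles plays no role. Suppose that $\pi_n$ has order $m$, and delete one of its cycles. What remains has order dividing $m$ and at least $m/n$. If we sum over the size of the remainder, then Cauchy's formula factorises, and a Markov inequality (Rankin's trick \cite{rankin}) gives
\begin{equation}\label{eq:key}
    p_n(m) \leq \frac{1}{n}\Bigl(\frac{n}{m}\Bigr)^{s}\exp\Bigl(\sum_{d\mid m}d^{s-1}\Bigr) \qquad (m,n \in \N,\ s \geq 0).
\end{equation}
This excludes all large orders at once, and the only fact about the distribution of primes needed to apply it is that all but one of them are odd. The other two steps also become shorter. The formula of Erdős and Turán is replaced by the coprimality of $k$ and $k-1$, and Warlimont's argument by the deletion of a second cycle.

Several ideas are borrowed. From \cite{beker} we keep the overall order of the steps, the recursion \eqref{eq:rec} with the bound \eqref{eq:div}, and the observation that an integer $m \leq n^{4/3}$ has at most one divisor close to $n$. Deleting a cycle and then dropping the size constraint in Cauchy's formula is the device behind \cite[Lemma 4.1]{abest}; see also \cite[Theorem 1.5]{ford}. The computation in Section \ref{sec:mode} is close to those of Niemeyer and Praeger \cite[\S\S3--4]{np} for permutations of order dividing $m$. Whatever we use from these sources is proved below.

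Section \ref{sec:prelim} contains the moment estimate and the other tools. Theorems \ref{thm:asymp} and \ref{thm:mode} are proved in Sections \ref{sec:asymp} and \ref{sec:mode} respectively.

\bigskip

\noindent\textbf{Notation.} We write $[n] = \{1,\ldots,n\}$, and $\tau(m)$ for the number of positive divisors of $m$. The letter $p$ without a subscript denotes a prime. The group $S_0$ consists of the identity, which has order $1$. Both $A \ll B$ and $A = O(B)$ mean that $|A| \leq CB$ for an absolute constant $C$.

\section{Preliminaries}\label{sec:prelim}

We quote two classical results. \emph{Cauchy's formula} \cite[Theorem 1.2]{ford} says that if $c_1,c_2,\ldots$ are non-negative integers with $\sum_d dc_d = k$, then $\pi_k$ has exactly $c_d$ cycles of length $d$ for every $d$ with probability $\prod_d 1/(d^{c_d}c_d!)$. The \emph{divisor bound} \cite[Chapter I.5]{tenenbaum} says that $\tau(m) \leq m^{o(1)}$ as $m \to \infty$. We also use the following standard fact.

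\begin{fact}\label{fact:first}
For $n \geq 1$, the length of the cycle of $\pi_n$ through a given point is uniform on $[n]$. Conditionally on this cycle, the remaining points are permuted uniformly at random.
\end{fact}

Indeed, there are $(n-1)!/k!$ cycles of length $n-k$ through the point, and each can be completed by any of the $k!$ permutations of the remaining points.

Given $m,n \in \N$, define
\[f(k) := \P\bigl(\lcm(n-k,\ord(\pi_k)) = m\bigr) \qquad (0 \leq k < n).\]
Note that $f(k) = 0$ unless $n-k$ divides $m$. Fact \ref{fact:first} gives
\begin{equation}\label{eq:rec}
    np_n(m) = \sum_{k=0}^{n-1}f(k).
\end{equation}
If the order of a permutation divides $m$, then so does the length of the cycle through $1$. Hence Fact \ref{fact:first} also gives
\begin{equation}\label{eq:div}
    \P(\ord(\pi_k) \mid m) \leq \frac{\tau(m)}{k} \qquad (k \geq 1),
\end{equation}
where the bar denotes divisibility. In particular, $f(k) \leq \tau(m)/k$ for $1 \leq k < n$.

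The next lemma is the moment estimate on which the proof rests.

\begin{lemma}\label{lm:moment}
For all $m \in \N$ and $s \geq 0$,
\[\sum_{k=0}^{\infty}\E\bigl[\ord(\pi_k)^s\,\mathbf{1}_{\ord(\pi_k)\mid m}\bigr] \leq \exp\Bigl(\sum_{d\mid m}d^{s-1}\Bigr).\]
\end{lemma}
\begin{proof}
As $k$ ranges over the non-negative integers, the cycle types in $S_k$ of order dividing $m$ correspond bijectively to tuples $(c_d)_{d\mid m}$ of non-negative integers, $c_d$ being the number of cycles of length $d$. A permutation of type $(c_d)$ has order at most $\prod_{d\mid m}d^{c_d}$. By Cauchy's formula, the left-hand side is therefore at most
\[\sum_{(c_d)}\prod_{d\mid m}\frac{d^{sc_d}}{d^{c_d}c_d!} = \prod_{d\mid m}\exp(d^{s-1}).\qedhere\]
\end{proof}

A crude estimate for the sum over divisors will suffice.

\begin{lemma}\label{lm:divisors}
Let $m$ be sufficiently large, and put $L := \log m$ and $s := L^{-1/3}$. Then
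\[\sum_{d\mid m}d^{s-1} \ll L^{1/2}.\]
\end{lemma}
\begin{proof}
We may assume that $s \leq 1/3$, so that $-\log(1-p^{s-1}) = p^{s-1}+O(p^{-4/3})$. Thus
\[\sum_{d\mid m}d^{s-1} \leq \prod_{p\mid m}(1-p^{s-1})^{-1} \ll \exp\Bigl(\sum_{p\mid m}p^{s-1}\Bigr).\]
There are at most $L$ odd primes dividing $m$, and the $j$-th smallest of them exceeds $2j$. Since $(2L)^s = 1+O(L^{-1/3}\log L)$, it follows that
\[\sum_{p\mid m}p^{s-1} \leq 1+\sum_{j\leq L}(2j)^{s-1} \leq 1+(2L)^s\sum_{j\leq L}\frac{1}{2j} = \frac{1}{2}\log L+O(1).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:asymp}}\label{sec:asymp}

We begin with the large orders.

\begin{proposition}\label{prop:large}
Fix $\varepsilon > 0$. Then $np_n(m) \to 0$ as $n \to \infty$, uniformly in $m \geq n^{1+\varepsilon}$.
\end{proposition}
\begin{proof}
If $\lcm(n-k,\ord(\pi_k)) = m$, then $\ord(\pi_k)$ divides $m$ and is at least $m/n$. So for every $s \geq 0$,
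\[f(k) \leq \Bigl(\frac{n}{m}\Bigr)^s\,\E\bigl[\ord(\pi_k)^s\,\mathbf{1}_{\ord(\pi_k)\mid m}\bigr].\]
Summing over $k$ and using \eqref{eq:rec} and Lemma \ref{lm:moment}, we obtain \eqref{eq:key}. Now take $L = \log m$ and $s = L^{-1/3}$. For $m \geq n^{1+\varepsilon}$ we have $\log(m/n) \geq \varepsilon L/(1+\varepsilon)$, so \eqref{eq:key} and Lemma \ref{lm:divisors} yield
\[np_n(m) \leq \exp\Bigl(-\frac{\varepsilon}{1+\varepsilon}L^{2/3}+O(L^{1/2})\Bigr).\]
As $L \geq \log n$, the result follows.
\end{proof}

Next we show that a term of \eqref{eq:rec} can be very close to $1$ only if it comes from $K_n$.

\begin{lemma}\label{lm:rigid}
Let $m,n \in \N$ and $0 \leq k < n$, and put $t := \tau(m)$. If $f(k) > t/(t+1)$, then $m = n-k$ and $k \in K_n$.
\end{lemma}
\begin{proof}
If $k = 0$, then $f(0) > 0$ forces $m = n$, and we are done. Let $k \geq 1$. From $f(k) \leq t/k$ we get $k < t+1$, and hence $f(k) > 1-1/k$. The event defining $f(k)$ therefore meets every event of probability $1/k$. By Fact \ref{fact:first}, for each $j \in [k]$ there is thus some $\rho_j \in S_k$ which has a cycle of length $j$ and satisfies
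\[\lcm(n-k,\ord(\rho_j)) = m.\]
It follows that every $j \in [k]$ divides $m$, and that the integer $m/(n-k)$ divides each $\ord(\rho_j)$. But $\ord(\rho_k) = k$, and $\ord(\rho_{k-1}) = k-1$ if $k \geq 2$. Hence $m/(n-k) = 1$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Let $n$ be large and suppose that $p_n(m) \geq 1/n$. Proposition \ref{prop:large} gives $m \leq n^{4/3}$, so $t := \tau(m) \leq n^{1/10}$ by the divisor bound. At most $t$ terms of \eqref{eq:rec} are non-zero. By \eqref{eq:div}, those with $k \geq n^{1/2}$ sum to at most $t^2n^{-1/2} \leq n^{-3/10}$.

At most one term with $k < n^{1/2}$ is non-zero. Indeed, two distinct integers in $(n-n^{1/2},n]$ have greatest common divisor less than $n^{1/2}$. Their least common multiple then exceeds $(n-n^{1/2})^2/n^{1/2} > n^{4/3}$, so they cannot both divide $m$. Consequently, there is a $k$ such that
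\[1 \leq np_n(m) \leq f(k)+n^{-3/10}.\]
Since $M(n) \geq 1/n$, this applies to any maximiser $m$, and shows that $1 \leq nM(n) \leq 1+n^{-3/10}$. It also shows that $f(k) \geq 1-n^{-3/10} > t/(t+1)$, so $n-m = k \in K_n$ by Lemma \ref{lm:rigid}.
\end{proof}

\section{Proof of Theorem \ref{thm:mode}}\label{sec:mode}

It remains to compare the orders $n-k$ with $k \in K_n$, for which the following bounds are enough.

\begin{proposition}\label{prop:local}
Let $n \geq 5$, $k \in K_n$ and $m := n-k$. Then
\[\frac{1}{m} \leq p_n(m) \leq \frac{1}{m}+\frac{2(1-1/k!)}{n^2}+\frac{12\,\tau(m)^3}{n^3}.\]
\end{proposition}
\begin{proof}
If $k \geq 2$, then $k(k-1)$ divides $n-k$. So in all cases $k^2 \leq n$, whence $m > n/2$ and $\pi_n$ has at most one cycle of length $m$. By Fact \ref{fact:first}, the expected number of points on such cycles is $1$. Hence a cycle of length $m$ exists with probability $1/m$, and when it does, the order is $m$.

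Now consider permutations of order $m$ with no cycle of length $m$. Each of their cycle lengths is a proper divisor of $m$, so it equals $m/2$ or is at most $m/3$. Let $a$ be the length of the cycle through $1$, and $b$ the length of the cycle through the least point outside it. By Fact \ref{fact:first}, a given pair $(a,b)$ of proper divisors of $m$ occurs in $\pi_n$ with probability
\[\frac{1}{n(n-a)} \leq \frac{2}{n^2},\]
and conditionally on the two cycles, the other $n-a-b$ points are permuted uniformly.

If $a = b = m/2$, then the other $k$ points cannot all be fixed, or else the order would be $m/2$. This pair therefore contributes at most $2(1-1/k!)/n^2$. For any other pair we have $n-a-b \geq n-5m/6 \geq n/6$. By \eqref{eq:div}, the permutation of the other points then has order dividing $m$ with probability at most $6\tau(m)/n$. There are at most $\tau(m)^2$ such pairs, so together they contribute at most $12\tau(m)^3/n^3$.
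\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mode}]
Let $n$ be large and put $k_0 := \max K_n$. By Theorem \ref{thm:asymp}, every maximiser of $p_n$ has the form $n-k$ with $k \in K_n$, so we need only rule out $k < k_0$. For such $k$, the number $\lcm(1,\ldots,k)$ divides both $n-k$ and $n-k_0$, and so $k_0-k \geq \max(k,1)$. Considering $k \leq 1$, $k = 2$ and $k \geq 3$ in turn, we see that
\[2(1-1/k!) \leq \max(k,1)-1 \leq k_0-k-1.\]
Moreover, $12\tau(n-k)^3 < n$ by the divisor bound. Proposition \ref{prop:local} now gives
\[p_n(n-k) < \frac{1}{n-k}+\frac{k_0-k}{n^2} \leq \frac{1}{n-k_0} \leq p_n(n-k_0).\qedhere\]
\end{proof}

\begin{remark}\label{rem:refined}
The refined asymptotics of \cite{beker} can be recovered as well, if one uses Chebyshev's estimate in the form $\max K_n \ll \log n$. First, Theorem \ref{thm:mode} and Proposition \ref{prop:local} give
\[M(n) = \frac{1}{n-\max K_n}+O\Bigl(\frac{1}{n^2}\Bigr) = \frac{1}{n}+O\Bigl(\frac{\log n}{n^2}\Bigr).\]
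Second, the contribution of $a = b = m/2$ in the proof of Proposition \ref{prop:local} can be evaluated exactly. It vanishes if $k \leq 1$. For $k \geq 2$, let $q$ be the largest power of $2$ in $[k]$. Then $\lcm(m/2,\ord(\pi_k)) = m$ if and only if $2q \nmid m$ and $\pi_k$ has a cycle of length $q$. Such a cycle exists with probability $1/q$, because $q > k/2$. Hence the contribution is $0$ if $2q \mid m$, and otherwise it equals
\[\frac{1}{qn(n-m/2)} = \frac{2}{qm^2}+O\Bigl(\frac{\log n}{n^3}\Bigr).\]
This determines $p_n(m)$ up to an error of $n^{-3+o(1)}$, which is \cite[Proposition 4.1]{beker}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abest}
H.~Acan, C.~Burnette, S.~Eberhard, E.~Schmutz and J.~Thomas, Permutations with equal orders, \emph{Combin. Probab. Comput.} 30 (2021), 800--810.

\bibitem{beker}
A.~Beker, The most probable order of a random permutation, arXiv:2510.11698 (2025).

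\bibitem{beker-renyi}
A.~Beker, The Rényi entropy of the order of a random permutation, arXiv:2605.15063 (2026).

\bibitem{et3}
P.~Erdős and P.~Turán, On some problems of a statistical group-theory. III, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 309--320.

\bibitem{et4}
P.~Erdős and P.~Turán, On some problems of a statistical group-theory. IV, \emph{Acta Math. Acad. Sci. Hungar.} 19 (1968), 413--435.

\bibitem{ford}
K.~Ford, Cycle type of random permutations: a toolkit, \emph{Discrete Anal.} (2022), Paper No.~9.

\bibitem{landau}
E.~Landau, Über die Maximalordnung der Permutationen gegebenen Grades, \emph{Arch. Math. Phys.} (3) 5 (1903), 92--103.

\bibitem{np}
A.~C.~Niemeyer and C.~E.~Praeger, On the frequency of permutations containing a long cycle, arXiv:math/0603554 (2006).

\bibitem{rankin}
R.~A.~Rankin, The difference between consecutive prime numbers, \emph{J. London Math. Soc.} 13 (1938), 242--247.

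\bibitem{tenenbaum}
G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, Cambridge University Press, 1995.

\bibitem{warlimont}
R.~Warlimont, Über die Anzahl der Lösungen von $x^n=1$ in der symmetrischen Gruppe $S_n$, \emph{Arch. Math. (Basel)} 30 (1978), 591--594.

\end{thebibliography}

\end{document}
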